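# Linearization of singular dual pairs

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove nonabelian versions of the linearization theorems of Vey and Eliasson. Consider two Poisson commuting families of functions, and suppose that the quadratic parts of the first form the momentum map of a reductive group. In the analytic category we show that if the second family has as many independent members as the dimension count allows, then in suitable Darboux coordinates it consists of invariants of the group. In particular, every commuting perturbation of one of Howe's reductive dual pairs is linearizable. We prove a smooth version for compact groups, together with a global rigidity theorem. We also show that a finite family of Hamiltonians whose orbits have locally bounded control diameter is locally governed by a Hamiltonian action of a compact Lie group. This extends the noncommutative action–angle theorem to singular orbits, and it produces von Neumann pairs without assuming a finite dimensional symmetry group.

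## Contents

1. Introduction
2. Technical preliminaries and notation
3. Analytic dual pairs with reductive leading terms
4. A slice theorem for equivalence relations
5. The Laplace operator along the orbits
6. Smooth dual pairs with compact leading terms
7. Bounded Hamiltonian systems
8. Appendix: proof of Lemma 6.1

# 1 Introduction

Let $f=(f_1,\dots,f_a)$ and $g=(g_1,\dots,g_m)$ be two families of functions on a symplectic manifold, with $\{f_i,g_j\}=0$. When the fibers of the two maps are symplectically orthogonal they form a ***dual pair*** in the sense of Lie and Weinstein [W83]. In mechanics the same structure is called a noncommutatively integrable system. Its regular points are well understood, through Weinstein's splitting theorem and the action–angle theorem of Nekhoroshev and of Mishchenko and Fomenko [N72, MF78].

The main examples have singularities. If a group acts in a Hamiltonian fashion, one takes for $f$ its momentum map $\mathbf J$ and for $g$ a system $p$ of generating invariants. Howe's reductive dual pairs [H89] are the classical linear instances. The mutual centralizers in the compact case were studied by Lerman, Karshon and Lerman, and Knop [L89, KL97, K97]. Ortega [O02] gave a definition of dual pair that allows singularities, and proved that proper Hamiltonian actions satisfy it. In all of these works the group is given in advance. We address the converse problem: *when does a singular dual pair come from a group?*

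For commutative systems there is a classical answer. If the quadratic parts of a Liouville integrable system span a Cartan subalgebra of $\mathfrak{sp}(V)$, the system is linearizable. This is due to Vey [V78] in the analytic case, and to Eliasson [E90] and Dufour and Molino [DM91] in the smooth elliptic case. See [MZ04] for compact orbits and [Z26] for a survey. Ito [I09] normalized an analytic superintegrable Hamiltonian, and Zung [Z05, Z15] treated degenerate and non-Hamiltonian integrable systems. The group produced by these results is always Abelian. The nonabelian theorems of Conn [C85] and of Miranda, Monnier, and Zung [MMZ12] start instead from a Poisson structure or a momentum map, so closure under brackets is part of their data.

In this paper we obtain three answers, none of which assumes that the $f_i$ commute or close under brackets.

- **Analytic germs** (Theorem 3.1). Let $\mathbf J$ be the momentum map of any symplectic representation of a connected reductive group, and let $q$ be the codimension of a generic orbit. If $f=\mathbf J+O(3)$ has $q$ independent first integrals, then in suitable Darboux coordinates its first integrals are exactly the invariants of the group. Vey's theorem is the case of a maximal torus of $Sp(V)$.
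- **Smooth germs** (Theorem 6.3). The same conclusion holds in the $C^\infty$ category for any compact connected group, provided that the leading terms of the integrals generate the invariant polynomials. Eliasson's elliptic theorem is the case of a maximal torus of $U(n)$. We deduce this from the rigidity of the pair $(\mathbf J,p)$ under deformations (Theorem 6.2).
- **Bounded systems** (Theorem 7.2). Suppose only that the orbits generated by the flows of $f$ have locally bounded diameter in the control distance. Then, near each characteristic leaf of each orbit, the system splits as a symplectic ball times a Hamiltonian space of a compact connected Lie group. No group, dual partner, or leading terms are prescribed here.

We do not treat smooth germs with noncompact linear part.

All three proofs use Moser's path method, with a generating function obtained by inverting the operator $\sum_i X_{f_i}^2$. This is the Casimir operator of Whitehead's lemma, formed from functions that need not span a Lie algebra. In the analytic case, convergence follows from ellipticity along one generic orbit and Bernstein's inequality. The latter is used as in the work of Pérez-Marco [PM03].

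In the smooth case we first need a slice theorem for equivalence relations (Theorem 4.1). Its closest relatives are Epstein's theorem on compact foliations [Ep76], the linearization of proper groupoids [Z06, CS13], and the stability problem for singular foliations [AZ14], which is treated for Riemannian ones in [MSS26]. Our version needs no groupoid, metric, or involutive module, and it concerns only the partition into orbits.

The paper is organized as follows. Section 2 fixes the terminology and records the identity behind the path method. Section 3 proves the analytic theorem and is independent of what follows. Sections 4 and 5 contain the slice theorem and the smooth path method. They are applied in Section 6 to rigidity and smooth linearization, and in Section 7 to bounded systems. The appendix proves a lemma used in Section 6.

# 2 Technical preliminaries and notation

## 2.1 First integrals and invariants

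We write $X_fg=\{g,f\}$. A ***first integral*** of $f=(f_1,\dots,f_a)$ is a function that commutes with every $f_i$. The symbol $O(k)$ denotes a function vanishing to order $k$ at the origin. Elements of a Lie algebra are identified with their infinitesimal generators.

Let a compact Lie group $K$ act on a manifold. An invariant map $p$ to $\mathbb R^m$ is a ***Hilbert map*** if it separates the orbits and, near each orbit, every smooth invariant function is a smooth function of $p$. By Schwarz's theorem [S75], generators of the invariant polynomials of a representation form a Hilbert map.

**Lemma 2.1** *Let $\mathcal D_0$ be a derivation of a Poisson bracket, and put*
$$\Delta=\sum_i X_{f_i}^2,\qquad v=\sum_i\{f_i,\mathcal D_0f_i\}.$$
*If $\Delta u+c=-v$, then every first integral $g$ of $f$ satisfies*
$$\Delta(\mathcal D_0g+X_ug)=-\{g,c\}.\tag{2.1}$$

**Proof.** Applying $\mathcal D_0$ to $\{f_i,g\}=0$ gives $\{f_i,\mathcal D_0g\}=\{g,\mathcal D_0f_i\}$. The operators $\{f_i,\cdot\}$ and $\{g,\cdot\}$ commute. Hence $\Delta\mathcal D_0g=\{g,v\}$ and $\Delta\{g,u\}=\{g,\Delta u\}$. Add these two equalities. ∎

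## 2.2 Proper equivalence relations

**Definition 2.2** *Let $R$, also written $\sim$, be an equivalence relation on a manifold $N$.*

- *An **inner map** is a local diffeomorphism $h$, defined on an open subset of $N$, such that $h(x)\sim x$ for all $x$.*
- *A **compact family** is a family $(h_\lambda)_{\lambda\in\Lambda}$ of inner maps with a common domain. Here $\Lambda$ is a compact convex metrizable subset of a locally convex space. We require that $\lambda\mapsto h_\lambda$ be continuous in the $C^\infty$ topology, and that $h_\lambda(x)$ be smooth in $(\lambda,x)$ along each segment of $\Lambda$.*
- *$R$ is **proper at** $(x,y)$ if, near $(x,y)$, it is covered by the graphs of the members of finitely many compact families (possibly none). It is **proper** if it is proper at every pair.*
- *$R$ is **bounded** if the saturation of every compact set is compact.*
- *$R$ is **linearizable at** $x$ if there are a chart $\mathbb B\times D$ centered at $x$, with $\mathbb B$ a ball and $D$ a ball in a Euclidean space $V$, and a closed subgroup $K\subset O(V)$, such that $(b,v)\sim(b',v')$ exactly when $v'\in Kv$.*

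We will use the following elementary facts.

**(a)** Properness at $(x,y)$ is an open condition. We may assume that each covering family has a member sending $x$ to $y$ and stays close to that member. Indeed, cover the compact set of such members by finitely many small compact convex neighborhoods and discard the rest. In particular, properness passes to open subsets of $N$.

**(b)** A proper relation is closed, and any two equivalent points are related by an inner map. Thus saturations of open sets are open, and saturations of compact sets are closed.

**(c)** If $R$ is proper, a compact saturated set $C$ has arbitrarily small neighborhoods on which the restriction of $R$ is bounded. To get one, take $C\subset O\subset Q$ with $O$ open and $Q$ compact, and remove from $O$ the saturation of $Q\setminus O$.

**Example 2.3 Control flows.** Let $X_1,\dots,X_a$ be vector fields. For a ***control*** $w\in L^\infty([0,1],\mathbb R^a)$, let $F_w$ be the time one map of $\sum_iw_i(s)X_i$. We assume that these maps are globally defined, as happens for compactly supported fields. They form a group whose orbits are those of Sussmann [Su73]. The orbits are immersed submanifolds, and their tangent spaces are spanned by the translates of the $X_i$ under the group.

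The ball $\|w\|_\infty\le\rho$ is weak-$*$ compact, and $w\mapsto F_w$ is continuous on it in the $C^\infty$ topology [AS04, Chapter 8]. So these $F_w$ form a compact family for any relation whose classes they preserve. ♦

# 3 Analytic dual pairs with reductive leading terms

Let $V$ be a real or complex symplectic vector space. Let $\mathfrak g\subset\mathfrak{sp}(V)$ be a subalgebra whose complexification (in the complex case, $\mathfrak g$ itself) is the Lie algebra of a connected reductive algebraic group $G$. Denote by $J_1,\dots,J_a$ the quadratic Hamiltonians of a basis $\xi_1,\dots,\xi_a$ of $\mathfrak g$, and by $q$ the codimension of a generic $G$–orbit.

**Theorem 3.1 (Nonabelian Vey theorem)** *Let $f_i=J_i+O(3)$ be analytic germs that have $q$ functionally independent analytic first integrals. Then there is an analytic symplectomorphism germ $\Phi=\mathrm{id}+O(2)$ such that the analytic first integrals of $f\circ\Phi$ are exactly the $\mathfrak g$–invariant germs.*

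**Proof.** We complexify. Let $K$ be a compact form of $G$. After a linear change of the $f_i$, we may assume that the $\xi_i$ are an orthonormal basis of $\mathfrak k$ for the form $-\operatorname{tr}(\xi\eta)$. The objects $\Delta$ and $v$ below are contractions with the inverse of this form, so they are real when the original data are real.

**Step 1: scaling.** Ziglin's lemma [Zi82, I89] says that functionally independent analytic germs can be replaced by polynomials in them whose lowest order terms are independent. So we have first integrals $g_1,\dots,g_q$ with independent lowest order terms, of degrees $d_j$. These terms are $G$–invariant. Put
$$f_{i,t}(x)=t^{-2}f_i(tx),\qquad g_{j,t}(x)=t^{-d_j}g_j(tx).$$
These families are holomorphic at $t=0$, and they commute. Let $X_i=X_{f_{i,t}}$, and let $\Delta$ and $v$ be as in Lemma 2.1 with $\mathcal D_0=\partial_t$.

**Step 2: an elliptic operator on $K$.** Choose a point $x_0$ with an orbit of maximal dimension, at which $g_0=(g_{j,0})$ has rank $q$. Choose a complement $Q$ to $\ker dg_0(x_0)$. For $k\in K$ and $(x,t)$ near $(x_0,0)$, the implicit function theorem gives a unique small $\eta\in Q$ such that
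$$y(k,x,t)=k(x+\eta)\quad\text{satisfies}\quad g_t(y)=g_t(x).$$
The map $y$ is smooth in $k$ and holomorphic in $(x,t)$. Moreover $y(k,x,0)=kx$ and $y(e,x,t)=x$.

Let the $\xi_j$ differentiate in the variable $k$, as right invariant vector fields. The vectors $\xi_jy$ lie in $\ker dg_t(y)$. They span it over $\mathbb C$, because they do so at $(x_0,0)$. The vector $X_i(y)$ also lies in this kernel, and it equals $\xi_iy$ at $t=0$. Hence
$$X_i(y)=\sum_ja_{ij}\,\xi_jy,$$
with $a_{ij}$ smooth in $k$, holomorphic in $(x,t)$, and equal to $\delta_{ij}$ at $t=0$. To choose the coefficients, restrict the surjection $\mathbb C^a\to\ker dg_t(y)$ to the orthogonal complement of its kernel at $(k,x_0,0)$, and apply the inverse to $X_i(y)-\xi_iy$.

Put $\tilde X_i=\sum_ja_{ij}\xi_j$ and $\tilde\Delta=\sum_i\tilde X_i^2$. For $\varphi$ holomorphic, or in $\mathcal P=\mathbb C[V][[t]]$, write $\tilde\varphi=\varphi(y,t)$. Then $\widetilde{X_i\varphi}=\tilde X_i\tilde\varphi$.

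At $t=0$ the operator $\tilde\Delta$ is the Laplacian of $K$. So, for $(x,t)$ near $(x_0,0)$, the map $(w,c)\mapsto\tilde\Delta w+c$ is an isomorphism
$$\Big\{w\in C^{2,\alpha}(K)\;\Big|\;\textstyle\int w=0\Big\}\times\mathbb C\longrightarrow C^{0,\alpha}(K).$$
Its inverse $(S,\ell)$ is holomorphic in $(x,t)$. Since $\tilde\Delta1=0$,
$$S\tilde\Delta w=w-\textstyle\int w,\qquad \ell\tilde\Delta=0,\qquad S1=0,\qquad \ell(1)=1.\tag{3.1}$$
These identities also hold for formal power series in $t$.

**Step 3: the formal solution.** Write $\mathbb C[V]=I\oplus I'$, where $I$ is the algebra of invariants and $I'$ is the sum of the other isotypic components. At $t=0$ the operator $\Delta$ is the Casimir operator, which is invertible on $I'$.

Suppose that $\varphi\in\mathcal P$ and $\Delta\varphi=c\in I[[t]]$. If $c=t^nc_n+\cdots$, then
$$0=\ell(\tilde c)=t^nc_n(x)+O(t^{n+1})$$
for all $x$ near $x_0$. So $c=0$. By (3.1), $\tilde\varphi$ is then constant in $k$. Evaluating $\tilde X_i\tilde\varphi$ at $k=e$ gives $X_i\varphi=0$. In particular, $\mathcal A=\ker\Delta$ is the algebra of formal first integrals.

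For $p\in I$ we can solve $\Delta(p+w)\in I[[t]]$ recursively, with $w\in tI'[[t]]$. By the preceding paragraph, $p+w\in\mathcal A$. Thus $\mathcal A/t\mathcal A=I$. The two maps $\mathcal A\times I'[[t]]\to\mathcal P$ given by $(g,w)\mapsto g+w$ and $(g,w)\mapsto g+\Delta w$ are bijective modulo $t$, and hence bijective. Therefore
$$\mathcal P=\mathcal A\oplus\Delta\mathcal P .$$
So there are unique $u\in\Delta\mathcal P$ and $c\in\mathcal A$ with $\Delta u+c=-v$.

By uniqueness, $u$ is real when the data are. Also by uniqueness, $u$ has the same weight as $v$ under $(x,t)\mapsto(sx,t/s)$. This means that $u=\sum_nt^nu_n$, with $u_n$ homogeneous of degree $n+3$.

**Step 4: convergence.** We have $\tilde\Delta\tilde u+\tilde c=-\tilde v$. The function $\tilde c$ is constant in $k$, and $\ell(\tilde u)=0$ because $u\in\Delta\mathcal P$. By (3.1),
$$\tilde u=-S\tilde v+\ell(S\tilde v).$$
The right hand side is holomorphic in $(x,t)$. Evaluating at $k=e$ and using Cauchy's estimates, we get $|u_n|\le C\epsilon^{-n}$ on a ball about $x_0$, of radius $\rho$ say. By Bernstein's inequality, $|u_n|\le C\epsilon^{-n}(\rho'/\rho)^{n+3}$ on the concentric ball of any radius $\rho'>\rho$. Taking $\rho'>|x_0|$ shows that $u$ converges near $(x,t)=(0,0)$.

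**Step 5: the isotopy.** Let $\mathcal D=\partial_t+X_u$. For $g\in\mathcal A$, the right hand side of (2.1) lies in $\mathcal A\cap\Delta\mathcal P=0$. So $\mathcal D\mathcal A\subset\mathcal A$.

Let $\Phi_t$ be the flow of $X_u$. The Taylor coefficients in $t$ of $g_{j,t}\circ\Phi_t$ are $\frac1{n!}(\mathcal D^ng_{j,t})|_{t=0}$, and they belong to $I$. Fix a small $t>0$ and put $\Phi(x)=t\,\Phi_t(x/t)$. This map is symplectic and tangent to the identity, and the $g_j\circ\Phi$ are $q$ independent invariants.

The fields $X_{f_i\circ\Phi}$ annihilate these invariants, so they are tangent to the generic orbits. They span the generic orbits, because their linear parts do. Hence they annihilate exactly the invariant germs. ∎

**Corollary 3.2** *Let $(G,G')$ be a reductive dual pair in $Sp(V)$, with momentum maps $\mathbf J$ and $\mathbf J'$. Let $f=\mathbf J+O(3)$ and $g=\mathbf J'+O(3)$ be analytic germs with $\{f_i,g_j\}=0$. Then there is an analytic symplectomorphism germ $\Phi$ such that $g\circ\Phi$ is $\mathfrak g$–invariant and $f\circ\Phi$ is $\mathfrak g'$–invariant.*

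**Proof.** The irreducible complex pairs are $(GL_n,GL_k)$ and $(O_n,Sp_{2k})$ [H89]. By Witt's extension theorem, the generic $G$–orbits are open in the fibers of $\mathbf J'$. So $\mathbf J'$, and hence $g$, has $q$ independent components, and Theorem 3.1 applies. The components of $\mathbf J'$ are $\mathfrak g$–invariant, so they commute with $f\circ\Phi$. ∎

**Remark 3.3** The theorem does not say that $f\circ\Phi$ is a function of $\mathbf J$. It says that $f\circ\Phi$ lies in the centralizer of the invariants, which can be larger, as in Lerman's counterexample to the Guillemin–Sternberg conjecture [L89]. ♦

# 4 A slice theorem for equivalence relations

**Theorem 4.1** *A proper equivalence relation is linearizable at every point $x$. In particular, the class $L$ of $x$ is a submanifold.*

*One can take for $K$ the closure of the group of maps induced on $V=T_xN/T_xL$ by the inner germs fixing $x$. If $(h_\lambda)$ are compact families covering the relation near $(x,x)$, then*
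$$Kv=\{T_xh_\lambda\cdot v\mid h_\lambda(x)=x\}\qquad(v\in V).\tag{4.1}$$

## 4.1 Local triviality

The proof is by induction, and it uses the following version of Ehresmann's theorem. A function is ***invariant*** if it is constant on the classes. A vector field is ***projectable*** if it maps invariant functions on saturated open sets to invariant functions.

**Lemma 4.2** *Let $R$ be proper and bounded, and linearizable at each point of a compact saturated set $C$. The following hold on a saturated neighborhood of $C$.*

**(i)** *The flow of a projectable vector field maps classes onto classes.*

**(ii)** *Let $\tau$ be an invariant submersion to $\mathbb R^d$ that vanishes on $C$. Then there are a saturated neighborhood $\Omega$ of $C$ in $\tau^{-1}(0)$ and a smooth family of open embeddings $\varphi_t:\Omega\to\tau^{-1}(t)$, for small $t$, such that $\varphi_0$ is the inclusion and each $\varphi_t$ maps classes onto classes.*

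We call such a family a ***trivialization***.

**Proof.** Cover $C$ by linearizing charts $\mathbb B\times D$. A smooth $K$–invariant function on $D$ extends to an invariant function on the saturation of the chart. The extension is smooth, as one sees by composing with inner maps. By boundedness, it has compact support if the original function does. So invariant partitions of unity exist near $C$.

**(i)** Extend a Hilbert map $p$ of $V$ in this way. If $Y$ is projectable, then $Yp$ is locally a smooth function of $p$. Along the integral curves of $Y$, the map $p$ therefore solves an autonomous differential equation. Since $p$ separates the classes, equivalent points stay equivalent. Boundedness ensures that their integral curves exist for the same time. Reversing the flow shows that classes are mapped onto classes.

**(ii)** Let $Y$ be a $K$–invariant vector field on $D$. Transport it by inner maps and glue the results with an ordinary partition of unity. This gives a projectable field on the saturation of the chart, which acts on invariant functions as $Y$ does. By averaging, we can choose $Y$ to lift a given coordinate field of $\mathbb R^d$. Glue these lifts with an invariant partition of unity, and compose the flows of the resulting $d$ vector fields. ∎

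## 4.2 Proof of Theorem 4.1

**Step 1: reduction to a transversal.** Call a local vector field inner if its flow consists of inner maps. If $h_s$ is a smooth path of inner maps starting at the identity, then its initial velocity $Y$ is inner. Indeed, $(h_{s/n})^n\to\exp sY$, and $R$ is closed. So the values at $y$ of the inner fields form a vector space $\mathcal T_y$. Inner maps preserve these spaces, and $\dim\mathcal T_y$ is constant on each class.

Choose inner fields giving a basis of $\mathcal T_x$, and a transversal $T$ through $x$. Their flows give a chart $\mathbb B\times T$ in which $(b,y)\sim(0,y)$. At the points equivalent to $x$, the space $\mathcal T$ is the tangent space to $\mathbb B$.

Localize the covering families at $(x,x)$ as in 2.2(a), restrict them to $T$, and compose with the projection to $T$. The resulting maps are local diffeomorphisms near $x$, because inner maps preserve $\mathcal T$. They all fix $x$, because along a segment of $\Lambda$ the velocity of $h_\lambda(x)$ lies in $\mathcal T$. We keep the notation $h_\lambda$ for them, with $\lambda$ ranging over the finite union $\Lambda$ of the parameter sets.

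Identify $T$ with a neighborhood of $0$ in $V=T_xN/\mathcal T_x$. After shrinking $T$, the class in $T$ of every $y\in T$ is $h_\Lambda(y)$. It remains to linearize this relation.

Let $h$ be an inner germ at $0$ and let $v\in V$. Then $h(\epsilon v)=h_{\lambda(\epsilon)}(\epsilon v)$ for small $\epsilon$. Passing to a limit, $Dh(0)v=Dh_\lambda(0)v$ for some $\lambda$. This $\lambda$ can be taken so that the original map on $N$ fixes $x$. So the derivatives of the inner germs form a group with compact orbits. Its closure $K$ is compact and has the same orbits, which proves (4.1).

Fix a $K$–invariant inner product and write $V=V^K\oplus W$. We call $\dim W$ the ***depth*** at $x$, and we argue by induction on it.

**Step 2: the fixed manifold.** Choose inner germs $h_1,\dots,h_l$ whose derivatives $k_j$ have common fixed space $V^K$. By strict convexity, the mean $P$ of the $k_j$ has no nonzero fixed vector in $W$. Hence
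$$Z=\Big\{y\;\Big|\;\mathrm{pr}_W\textstyle\sum_j(h_j(y)-y)=0\Big\}$$
is, near $0$, a submanifold tangent to $V^K$. We claim that every point of $Z$ near $0$ is alone in its class.

Suppose not, and take $y_n\to0$ in $Z$ with classes $C_n$ of diameter $\epsilon_n>0$. Then $\epsilon_n\to0$. Along a subsequence, $(C_n-y_n)/\epsilon_n$ converges in the Hausdorff metric to a compact set $C_\infty$.

Let $h^{(n)}\to h$ be inner maps defined on a fixed neighborhood of $0$. Along a subsequence, the maps
$$\zeta\mapsto\big(h^{(n)}(y_n+\epsilon_n\zeta)-y_n\big)/\epsilon_n$$
converge to an affine isometry with linear part $Dh(0)$. This isometry maps $C_\infty$ into itself, so it fixes the circumcenter $c$ of $C_\infty$. It therefore sends $0$ to $c-Dh(0)c$.

Apply this to the $h_j$. The equation of $Z$ gives $\mathrm{pr}_W(c-Pc)=0$, so $c\in V^K$. Now apply it to maps $h_{\lambda_n}$ that move $y_n$ by at least $\epsilon_n/2$. The limit moves $0$ by at least $1/2$, yet it sends $0$ to $c-Dh(0)c=0$. This contradiction proves the claim, and with it the case $W=0$.

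Choose coordinates $(z,w)$, tangent to the identity, in which $Z=\{w=0\}$. An inner germ at $(z,0)$ has the form
$$h(z,w)=\big(z+O(w),\,a_h(z)w+O(w^2)\big).$$
As in Step 1, the maps $a_h(z)$ form a group whose orbits are the sets $\{a_{h_\lambda}(z)w\}_{\lambda\in\Lambda}$. Its closure $K_z$ is compact and has the same orbits, and $K_0=K$.

**Step 3: rescaling.** Let $\delta_r(z,w)=(z,rw)$. For an inner germ $h$, the map $h^r=\delta_r^{-1}h\,\delta_r$ extends smoothly to $r=0$, with $h^0(z,w)=(z,a_h(z)w)$.

Define a relation $\tilde R$ on $\{(z,w,r)\mid(z,rw)\in T,\ w\ne0\}$ as follows. Equivalent points have the same $r$. For $r\ne0$ the relation is the pullback of $R$ by $\delta_r$. For $r=0$ it is the relation $R_0$ whose classes are the sets $\{z\}\times K_zw$. The families $h_\lambda^r$ show that $\tilde R$ and $R_0$ are proper and bounded.

Let $S$ be the unit sphere of $W$, and consider a point of $\{0\}\times S\times\{0\}$. The following functions are invariant: $r$; then $z$ on $\{r=0\}$; then $|w|^2$ on $\{r=0,z=0\}$. So the inner germs act unipotently on the span of their differentials. By compactness they act trivially there. The depth of $\tilde R$ and of $R_0$ at this point is therefore less than $\dim W$. By induction, Lemma 4.2(ii) applies to $R_0$ with $\tau=z$, and to $\tilde R$ with $\tau=r$.

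**Step 4: the linear terms.** We arrange that $K_z$ and $K$ have the same orbits.

Let $\hat K$ be the compact group of all linear maps of $W$ that preserve each $K$–orbit. Any limit of elements of $K_z$, as $z\to0$, lies in $\hat K$. The theorem of Montgomery and Zippin [MoZi42] says that a subgroup contained in a small neighborhood of $\hat K$ is conjugated into $\hat K$ by an element close to the identity. So there are $c_z\in GL(W)$, with $c_z\to1$, such that $K_z'=c_zK_zc_z^{-1}\subset\hat K$.

Let $\varphi_z$ trivialize $R_0$, and let $w$ vary near a point of $S$ with principal $K$–orbit. For small $z$, the $K_z'$–orbit $c_z\varphi_z(Kw)$ is diffeomorphic to a principal $K$–orbit and is contained in one. So it equals that orbit. Thus $K_z'$ and $K$ have the same orbits on an open set. They then have the same invariant polynomials, and hence the same orbits everywhere.

Let $I_z$ be the space of $K_z$–invariant polynomials of degree at most $n$, where $I_0$ generates the invariants of $K$. We have shown that $I_z$ lies in the $GL(W)$–orbit of $I_0$ in a Grassmannian. Choose finitely many inner germs $h$ such that the $a_h(0)$ have common fixed space $I_0$ in these degrees. For small $z$, the common fixed space of the $a_h(z)$ contains $I_z$ and has dimension at most $\dim I_0$. So it equals $I_z$, and $I_z$ depends smoothly on $z$.

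Orbits of Lie group actions are initial submanifolds, so $z\mapsto I_z$ lifts to a smooth map into $GL(W)$. The corresponding change of coordinates makes $I_z=I_0$. Since $I_z$ separates the $K_z$–orbits, these are now the $K$–orbits.

**Step 5: the formal terms.** Let $p=(z,p_1(w),\dots,p_m(w))$, where the $p_j$ are homogeneous generators of the invariants of $K$. Take a trivialization $\varphi_r$ of $\tilde R$ on $\Omega=Z_0\times\Sigma$, where $Z_0$ is a small ball and $\Sigma$ is a thin shell around $S$. Only its germ along $r=0$ will matter. Consider the condition

$(*_d)\qquad$ *for every inner germ $h$ at a point of $Z_0$, $\quad p\circ h^r=p+r^dc_h+O(r^{d+1})$ for some $c_h$.*

Step 4 gives $(*_1)$. Assume $(*_d)$, and suppose that $\varphi_r=\mathrm{id}+r^kY+O(r^{k+1})$ with $k\le d$. The map $p\circ\varphi_r^{-1}$ is invariant under $h^r$. Comparing the coefficients of $r^k$ gives
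$$(Yp)\circ h^0-Yp=\begin{cases}0&k<d,\\ c_h&k=d.\end{cases}\tag{4.2}$$
If $k<d$, then $Y$ is projectable for the $K$–orbits. So $\varphi_r\circ\exp(-r^kY)$ is a trivialization with a larger $k$. We may therefore assume that $k=d$.

Let $\mathfrak V_j$ be the space of vector fields of weight $j$ under $\delta_r$. Their $z$–components are homogeneous polynomials of degree $j$ in $w$, their $w$–components are homogeneous of degree $j+1$, and the coefficients are smooth in $z$.

As a formal series in $r$, we can write $(h^0)^{-1}h^r=\exp U$, with $U=\sum_{j\geq 1}r^jU_j$ and $U_j\in\mathfrak V_j$. Since $p\circ h^0=p$, condition $(*_d)$ reads $(\exp U-1)p=r^dc_h+\cdots$. Taking the logarithm gives $Up=r^dc_h+\cdots$, that is, $c_h=U_dp$.

The restrictions to $\{z\}\times S$ of the maps $U'p$, with $U'\in\mathfrak V_d$, form a finite dimensional space that does not depend on $z$. By (4.2), this space contains $(Yp)\circ a-Yp$ for every $a\in K_z$. So it contains the difference between $Yp$ and its $K_z$–average. This average is the $K$–average, since both are the orthogonal projection of $L^2(S)$ onto the same subspace. Hence there is $Y'\in\mathfrak V_d$ such that $Yp-Y'p$ is $K$–invariant on $Z_0\times S$. By (4.2) and homogeneity,
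$$c_h=(Y'p)\circ h^0-Y'p .$$

Let $\theta=\exp Y'$. Then $\theta^r=\mathrm{id}+r^dY'+O(r^{d+1})$, and the last equality shows that the germs $\theta^{-1}h\theta$ satisfy $(*_{d+1})$. In the new coordinates, $(\theta^r)^{-1}\varphi_r$ is a trivialization on the same $\Omega$. The successive coordinate changes converge formally along $Z_0$. By Borel's lemma there are smooth coordinates in which $(*_d)$ holds for every $d$.

**Step 6: the flat terms.** Now (4.2) shows that the leading term of $\varphi_r-\mathrm{id}$ is projectable for the $K$–orbits, for any trivialization $\varphi_r$. By induction on $k$ we find projectable fields $B_1,B_2,\dots$ such that
$$\varphi_r\circ\psi_r^{(k)}=\mathrm{id}+O(r^{k+1}),$$
where $\psi_r^{(k)}$ is the flow, in the time $r$, of $\sum_{j\le k}r^{j-1}B_j$.

Shrink $\Omega$ and form a Borel sum $\sum_j\chi(r/\epsilon_j)\,r^{j-1}B_j$, where $\chi$ is a cutoff function. This field is still projectable. Composing with its flow, we obtain a trivialization $\varphi_r=\mathrm{id}+O(r^\infty)$. Define
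$$\Psi(z,r\sigma)=\delta_r\varphi_r(z,\sigma)\quad(\sigma\in S,\ r>0),\qquad\Psi(z,0)=(z,0).$$
In polar coordinates, $\Psi-\mathrm{id}$ is smooth and flat at $r=0$. So $\Psi$ is a smooth local diffeomorphism at $0$. It maps each small $K$–orbit onto a class. ∎

# 5 The Laplace operator along the orbits

Let a compact connected Lie group $K$ act on a manifold $N$. Let $X_{1,t},\dots,X_{a,t}$ be smooth families of vector fields, with $t$ near $0\in\mathbb R^d$. We call them ***admissible*** if they are tangent to the $K$–orbits and the $X_{i,0}$ are elements of $\mathfrak k$ that span the tangent space of every orbit. Put $\Delta=\sum_iX_{i,t}^2$.

On an orbit that the $X_{i,t}$ span, $\Delta$ is elliptic of index zero. By the maximum principle, if $\Delta u$ is constant on the orbit, then $u$ is constant. So, for each smooth $v$ on the orbit, the problem
$$\Delta u+c=v,\qquad c\ \text{constant on the orbit},\qquad\int_Ku\circ k\,dk=0\tag{5.1}$$
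has a unique solution $(u,c)$. We need this solution to be smooth across orbits of different dimensions.

**Lemma 5.1** *For admissible families and any orbit $L$, there is an invariant neighborhood $\mathcal N$ of $L\times\{0\}$ in $N\times\mathbb R^d$ with the following properties. The $X_{i,t}$ span all the orbits in $\mathcal N$. If $v$ is smooth on an invariant open subset of $\mathcal N$, then so are the functions $u$ and $c$ defined by (5.1).*

**Proof.** We use induction on $\dim N$, for all $d$. If $L$ is open, this is the smooth dependence on parameters for an elliptic problem.

Otherwise, identify a neighborhood of $L$ equivariantly with a disc bundle in the normal bundle $\nu$, equipped with an invariant metric. Let $S$ be the unit sphere bundle. The $X_{i,t}$ are tangent to $L$ and to the sphere bundles of all radii. So they lift under $(\sigma,r)\mapsto r\sigma$ to families on $S$, with parameters $(r,t)$, which are smooth at $r=0$. These families are admissible.

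By induction and the compactness of $S$, the lemma holds on $S$ for $|r|,|t|<\epsilon$. It remains to show that $u$ and $c$ are smooth along $L$. We know that they are smooth in polar coordinates, with Taylor series $\sum r^ju_j$ and $\sum r^jc_j$.

Let $\mathcal P_j$ be the space of restrictions to $S$ of the fiberwise homogeneous polynomials of degree $j$. We claim that $u_j,c_j\in\mathcal P_j$. The coefficient of $r^j$ in $\Delta$ maps $\mathcal P_e$ to $\mathcal P_{e+j}$. So, if the claim holds below order $j$, equation (5.1) gives
$$\Delta^\nu u_j+c_j\in\mathcal P_j,$$
where $\Delta^\nu$ is the lifted operator at $r=0$.

Let $\Pi$ be the fiberwise $L^2$ projection onto $\mathcal P_j$. At $r=0$ the lifted fields generate linear isometries of $\nu$. So $\Pi$ commutes with $\Delta^\nu$, and also with $K$. The pair $\big((1-\Pi)u_j,(1-\Pi)c_j\big)$ therefore solves (5.1) for $\Delta^\nu$ with zero right hand side. By uniqueness it vanishes, which proves the claim.

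By Borel's lemma, $u$ and $c$ differ from smooth functions on $\nu$ by functions that are flat in polar coordinates. Hence they extend smoothly across $L$. By continuity the extensions solve (5.1) on $L$, so they agree with $u$ and $c$ there. ∎

**Proposition 5.2** *Let $\omega_t$, with $t$ near $0\in\mathbb R$, be symplectic forms on $N$, and let $Y_t$ be vector fields with $\dot\omega_t+\mathcal L_{Y_t}\omega_t=0$. Let $f_{i,t}$ be functions whose $\omega_t$–Hamiltonian vector fields are admissible, and let $C$ be a compact invariant set.*

*Then there is a smooth function $u_t$, defined near $C$ for small $t$, such that the flow $\Phi_t$ of $Y_t+X_{u_t}$ satisfies $\Phi_t^*\omega_t=\omega_0$ and maps $K$–orbits onto $K$–orbits. Near $C$, the $X_{f_{i,t}}$ span the orbits.*

**Proof.** The operator $\mathcal D_0=\partial_t+Y_t$ is a derivation of the time dependent bracket. Define $v$ as in Lemma 2.1, and solve $\Delta u+c=-v$ near $C\times\{0\}$ by Lemma 5.1.

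The first integrals of $f$ are exactly the $K$–invariant functions. If $g$ is one of them, so is $\{g,c\}$. By (2.1), $\Delta(\mathcal D_0g+X_ug)$ is constant on each orbit. By the maximum principle, $\mathcal D_0g+X_ug$ is invariant. So $\mathcal D_0+X_u$ is projectable on $N\times\mathbb R$, and Lemma 4.2(i) applies. ∎

# 6 Smooth dual pairs with compact leading terms

To use Section 4 we must show that the fibers of a deformed Hilbert map define a proper relation. This is the purpose of the next lemma, which is proved in the appendix.

**Lemma 6.1** *Let a compact Lie group $K$ act on $N$. Let $g_t:N\to\mathbb R^m$, with $t$ near $0\in\mathbb R^d$, be a smooth family such that $g_0$ is a Hilbert map. Let $\mathcal H$ be a set of local diffeomorphisms of $N\times\mathbb R^d$ that preserve $g$ and $t$, closed under inverses.*

*Suppose that for each $k_0\in K$ and $x\in N$ there is a smooth family $h_k\in\mathcal H$, defined near $(x,0)$ for $k$ near $k_0$, with $h_k|_{t=0}=k$.*

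*Then for any $x,y\in N$ there is an integer $n$ with the following property. Any two points close to $(x,0)$ and $(y,0)$, with the same $g$ and $t$, are related by a composition of at most $n$ elements of $\mathcal H$.*

**Theorem 6.2 (Rigidity)** *Let a compact connected Lie group $K$ act on $(M,\omega)$ with momentum map $\mathbf J$, and let $C$ be a compact invariant subset. Let $f_t$ and $g_t$ be smooth families of maps such that $f_0=\mathbf J$, the map $g_0$ is a Hilbert map, and $\{f_{i,t},g_{j,t}\}=0$.*

*Then there is a Hamiltonian isotopy $\Phi_t$, defined near $C$ for small $t$, such that the fibers of $g_t\circ\Phi_t$ are the $K$–orbits and the vector fields of $f_t\circ\Phi_t$ span their tangent spaces. If $M$ is closed, one can take $C=M$.*

**Proof.** Let $R$ be the relation on $M\times\mathbb R$ of having the same $g$ and $t$. Multiply the fields $X_{f_{i,t}}$ by a compactly supported function equal to $1$ near $C\times\{0\}$. Let $\mathcal H$ be the set of their control flows with $\|w\|_\infty\le\rho$.

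Every element of $K$ is an exponential. So, for $\rho$ large, products of two flows provide the families $h_k$ of Lemma 6.1 on an invariant neighborhood of $C$. A composition of $n$ elements of $\mathcal H$ is a control flow with $\|w\|_\infty\le n\rho$. By Example 2.3, $R$ is proper at all pairs of points of $C\times\{0\}$.

By 2.2(a) and (c), $R$ is proper and bounded on a neighborhood of $C\times\{0\}$. Theorem 4.1 and Lemma 4.2 give embeddings $\varphi_t$ such that the fibers of $g_t\circ\varphi_t$ are the $K$–orbits.

The Hamiltonian fields of $f_t\circ\varphi_t$ for the forms $\varphi_t^*\omega$ are admissible. Apply Proposition 5.2 with $Y_t=-(T\varphi_t)^{-1}\dot\varphi_t$, and compose the resulting flow with $\varphi_t$. The composition is the Hamiltonian flow of $u_t\circ\varphi_t^{-1}$. ∎

**Theorem 6.3 (Nonabelian Eliasson theorem)** *Let $V$ be a real symplectic vector space and let $K\subset Sp(V)$ be a compact connected subgroup, with momentum map $(J_1,\dots,J_a)$. Let $p_1,\dots,p_m$ be homogeneous generators of $\mathbb R[V]^K$, of degrees $d_j$. Let*
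$$f_i=J_i+O(3),\qquad g_j=p_j+O(d_j+1)$$
*be $C^\infty$ germs with $\{f_i,g_j\}=0$.*

*Then there is a $C^\infty$ symplectomorphism germ $\Phi$, fixing $0$, such that the fibers of $g\circ\Phi$ are the $K$–orbits and the fields $X_{f_i\circ\Phi}$ span their tangent spaces at every point. In particular, the smooth first integrals of $f\circ\Phi$ are exactly the smooth functions of $p$.*

**Proof.** Apply Theorem 6.2 to $f_t(x)=t^{-2}f(tx)$ and $g_{j,t}(x)=t^{-d_j}g_j(tx)$, with $C=\{0\}$. Fix $t>0$ so small that $0=\Phi_t(x_0)$ for some $x_0$. The vector fields of $f_t$ vanish at $0$, so $x_0\in V^K$. Put $\Phi(x)=t\,\Phi_t(x_0+x/t)$. ∎

**Example 6.4 Central forces.** Let $SO(3)$ act on $T^*\mathbb R^3$, with coordinates $(q,p)$. The invariants are generated by $|q|^2$, $|p|^2$, and $q\cdot p$. Add arbitrary smooth terms of order at least three to these functions and to the three components of the angular momentum. If the two triples still commute, then the first is invariant under a Hamiltonian $SO(3)$–action whose orbits are generated by the second. ♦

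**Example 6.5 The integrals are needed.** The function $f=|z_1|^2+|z_2|^2+|z_1|^4$ on $\mathbb C^2$ has as its quadratic part the momentum map of a circle action. Its frequency ratio is not constant, so it has nonclosed trajectories arbitrarily near $0$. ♦

# 7 Bounded Hamiltonian systems

We now drop all assumptions on leading terms. Let $f_1,\dots,f_a$ be smooth functions on a symplectic manifold $(M,\omega)$ whose control flows are globally defined, and let $A$ be the group of these flows. In general $A$ is infinite dimensional.

**Definition 7.1** *The system $f$ is **bounded** if each point has a neighborhood $U$ and a constant $\rho$ such that*
$$A\cdot x=\{F_w(x)\mid\|w\|_\infty\le\rho\}\qquad\text{for all }x\in U.$$

On a closed manifold this says that the orbits have uniformly bounded Carnot–Carathéodory diameter. The momentum map of a compact connected group is a bounded system. The next theorem is a local converse.

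**Theorem 7.2 (Hidden compact symmetry)** *Let $f$ be a bounded system, let $m\in M$, and let $L=A\cdot m$. Let $2s$ be the rank of $\omega|_L$, and let $L_0$ be the leaf through $m$ of the characteristic foliation of $L$. Then $L_0$ is compact.*

*Moreover, there are a compact connected Lie group $K$, a Hamiltonian $K$–manifold $Y$, and a symplectomorphism from a neighborhood $U$ of $L_0$ onto $\mathbb B^{2s}\times Y$, under which the connected components of the intersections of the $A$–orbits with $U$ are the sets $\mathbb B^{2s}\times K\cdot y$.*

*In particular, near an isotropic orbit the $A$–orbits are the orbits of a Hamiltonian action of a compact connected Lie group.*

**Proof.** By Example 2.3 the orbit relation is proper and bounded, so Theorem 4.1 applies. Invariant bump functions, as in Lemma 4.2, separate the orbits.

Call a function, possibly locally defined, ***collective*** if it commutes with $C^\infty(M)^A$. Collective functions are closed under brackets, and their vector fields are tangent to the orbits. The functions $f_i\circ F$, with $F\in A$, are collective, and their vector fields span the orbits. Every collective function is constant along the characteristic leaves of $L$.

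**Step 1: splitting.** Choose global collective functions $c_1,\dots,c_{2s}$ such that the matrix $\{c_i,c_j\}(m)$ is invertible. This matrix is constant on the closure of $L_0$. Near that closure, $(c_1,\dots,c_{2s})|_L$ is therefore a submersion whose kernel is the characteristic distribution. So $L_0$ is closed in the compact manifold $L$.

We next follow Weinstein's splitting argument [W83]. If $s>0$, choose collective functions $P$ and $c$ that vanish on $L_0$ and whose bracket does not vanish there. Near $L_0$, define $Q$ by $X_PQ=1$ and $Q=0$ on $\{c=0\}$. For an invariant function $g$, the field $X_g$ commutes with $X_P$ and preserves $c$. So $X_gQ=0$, and $Q$ is collective.

The flows of $P$ and $Q$ split off a symplectic disc on which the invariant functions do not depend. Collective functions restrict to the other factor $\{P=Q=0\}$ as functions that commute with the invariants, and their vector fields are obtained by projection.

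After $s$ such steps we have a symplectic product $\mathbb B^{2s}\times Y$. The orbit relation is pulled back from $Y$, and $L\cap Y=L_0$ is isotropic. Let $\mathcal C$ be the Lie algebra of germs along $L_0$ of functions on $Y$ that vanish on $L_0$ and commute with the invariants.

**Step 2: linear coordinates for the orbits.** Let $\nu$ be the normal bundle of $L_0$ in $Y$. It is the restriction of the normal bundle of $L$ in $M$. It contains the subbundle $E=(TL_0)^\omega/TL_0$, and $\nu/E\cong T^*L_0$.

Let $H\subset O(\nu_m)$ be the group given by Theorem 4.1. By (4.1), its orbits are those of the stabilizer of $m$ in $A$. So $H$ preserves $E_m$, and also $F_m=E_m^\perp$. Choose generators $p_j$ of the $H$–invariant polynomials that are bihomogeneous for $E_m\oplus F_m$ and include $|v_E|^2$ and $|v_F|^2$. Extend them to invariant functions near $L$.

Spread the Euler field of the slice at $m$ along $L$, as in the proof of Lemma 4.2, and project it to $Y$. We obtain a field $\mathcal E$ that vanishes on $L_0$, has the Euler field of $\nu$ as its linear approximation, and satisfies $\mathcal Ep_j=(\deg p_j)\,p_j$. By [BLM19, Proposition 2.7], such a field is the Euler field of a tubular neighborhood. We use this neighborhood to identify $Y$ with an open subset of $\nu$.

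The $p_j$ are then fiberwise polynomials. The derivatives of the elements of $A$ carry them from one fiber to another, and preserve $E$. So we obtain a fiber metric and an orthogonal splitting $\nu=E\oplus F$ for which the $p_j$ are bihomogeneous.

The $A$–orbits meet $Y$ in the level sets of $p$. These are compact bundles over $L_0$, with $H$–orbits as fibers. They are permuted by the maps
$$\delta_t(v_E+v_F)=t\,v_E+t^2v_F .$$

**Step 3: the limit.** The use of these weights follows [Me21]. Take coordinates $(x,e,y)$ on $L_0$, $E$, and $F$, using orthonormal frames. They have weights $0$, $1$, and $2$.

The form $\omega$ has no term of weight zero, since $L_0$ is isotropic. Its part of weight one has no term $dx\wedge de$, by the definition of $E$. Being closed, that part then has no term $e\,dx\wedge dx$ either. Hence
$$\omega_t=t^{-2}\delta_t^*\omega$$
is smooth at $t=0$. The form $\omega_0$ is nondegenerate along $L_0$, and so everywhere by homogeneity. The forms $\omega_t$ pull back to zero on $L_0$, so they have primitives depending smoothly on $t$.

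For $c\in\mathcal C$, the differential $dc$ vanishes on $(TL_0)^\omega$. So $c_t=t^{-2}\delta_t^*c$ is smooth at $t=0$. Its $\omega_t$–Hamiltonian field is $\delta_t^*X_c$, which annihilates $p$. At $t=0$ this field has weight zero, so it has the form
$$\alpha(x)\,\partial_x+\beta(x)e\,\partial_e+\big(\gamma(x)y+\kappa(x)(e,e)\big)\,\partial_y .$$
It annihilates $|y|^2$, and hence $\kappa=0$. The linear approximation $X_c^\nu$ of $X_c$ annihilates $|e|^2$ and $|y|^2$, so it has no terms mixing $E$ and $F$. Therefore $X_{c_0}=X_c^\nu$.

**Step 4: the group.** Let $\mathcal U$ be the group of vector bundle automorphisms of $\nu$ that preserve the splitting, the fiber metric, and $\omega_0$. Since $F\cong T^*L_0$, it preserves a Riemannian metric on $L_0$. It also preserves the connection on $E$ given by the $\omega_0$–orthogonals of the fibers in $E$. So it acts faithfully on the total space of $E$ as a closed group of isometries, preserving the compact set $L_0$. By the Myers–Steenrod theorem, $\mathcal U$ is a compact Lie group.

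The fields $X_c^\nu$, with $c\in\mathcal C$, form a subalgebra $\mathfrak k_0$ of its Lie algebra. We claim that they span the tangent spaces of the level sets of $p$.

Consider the action of $A$ on the normal bundle of the whole orbit $L$. By (4.1), its orbits are the level sets of $p$ in that bundle. By Sussmann's theorem, their tangent spaces are spanned by the linear approximations of the fields $X_{f_i\circ F}$. So, at a point $x\in L_0$, the collective functions whose fields vanish at $x$ span the directions along the fiber. Restricting these functions to $Y$ does not change their linear action on $\nu_x$. The restrictions of collective functions also span $TL_0$. This proves the claim.

Let $K$ be the closure in $\mathcal U$ of the connected subgroup with Lie algebra $\mathfrak k_0$. Its orbits are the components of the level sets of $p$, since these are closed. Its action on $(\nu,\omega_0)$ is Hamiltonian. Indeed, contracting $\omega_0$ with half the generator of $\delta_t$ gives an invariant primitive.

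**Step 5: the isotopy.** Choose $c_i\in\mathcal C$ such that the $X_{c_i}^\nu$ form a basis of $\mathfrak k_0$. The Hamiltonian fields of the $c_{i,t}$ are admissible, and the primitives of $\omega_t$ provide a Moser vector field $Y_t$. Proposition 5.2 gives maps $\Phi_t$, defined near $L_0$, that permute the $K$–orbits and satisfy $\Phi_t^*\omega_t=\omega_0$.

For small $t>0$, the image of $\delta_t\Phi_t\delta_t^{-1}$ contains $L_0$. This map pulls $\omega$ back to $\omega_0$, and it permutes the components of the level sets of $p$. Transporting the $K$–action by it proves the theorem. ∎

The action–angle theorem of [N72, MF78] describes the case in which $K$ is a torus acting freely.

We finally return to the notions of [O02]. There, $A'$ denotes the distribution spanned by the Hamiltonian fields of the invariant functions on invariant open sets. The group $A$ is ***von Neumann*** if $M/A\leftarrow M\rightarrow M/A'$ is a dual pair in the singular sense, that is, if the leaves of $A''$ are the $A$–orbits. The diagram is a ***Howe pair*** if the two algebras of smooth functions centralize each other.

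**Corollary 7.3** *The group $A$ of a bounded system is von Neumann, and $M/A\leftarrow M\rightarrow M/A'$ is a Howe pair.*

**Proof.** By Propositions 6.1 and 6.2 of [O02], three conditions suffice. Each orbit must be generated by the flows of functions that commute with the invariants. The invariant functions must separate the orbits. Invariant functions on invariant open sets must extend to $M$ after shrinking their domains. The first condition holds by definition. The other two follow from the invariant bump functions provided by Theorem 4.1. ∎

**Example 7.4 Compact orbits are not enough.** All the orbits of $f=x^4+y^4$ on $\mathbb R^2$ are compact, but their periods are unbounded near $0$. They are not the orbits of a smooth action of a compact group. If they were, Bochner's linearization would make $f$ a smooth function of a Morse function. Its leading term would then be proportional to the square of a quadratic form, which is false. ♦

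# 8 Appendix: proof of Lemma 6.1

We use induction on $\dim N$, for all $K$ and $d$. If $g_0(x)\ne g_0(y)$, there is nothing to prove. Otherwise $y=kx$ for some $k\in K$, and composing with $h_k$ reduces us to the case $x=y$. This settles dimension zero.

**Orbits of positive dimension.** Let $T$ be a slice at $x$. The maps $h_{\exp\eta}$, with $\eta$ small and in a complement of the isotropy algebra, give a chart $\mathbb B\times T\times\mathbb R^d$. In this chart $g$ does not depend on the first factor. The projection to $T\times\mathbb R^d$ is given, at each point, by an element of $\mathcal H$.

The hypotheses now hold on $T$, for the isotropy group $K_x$, the restriction of $g$, and the projected maps $h_k$ with $k\in K_x$ and their inverses. Each of these maps is given pointwise by two elements of $\mathcal H$. We conclude by induction.

**Fixed directions.** We may now assume that $N$ is a ball in an orthogonal representation $V$ of $K$, and that $x=0$. Suppose that $V^K\neq0$. Write a nonzero invariant linear function as $\ell=F\circ g_0$. Then $F\circ g$ is preserved by $\mathcal H$, and it can be used as a coordinate in place of $\ell$. Treating it as an additional parameter, we apply the induction hypothesis to $\ker\ell$.

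**Isolated fixed points.** Suppose finally that $V^K=0$. Write $|x|^2=F\circ g_0$. By the Morse lemma with parameters, after a change of coordinates equal to the identity at $t=0$, we have
$$F\circ g_t=|x|^2+\text{const}(t).$$
So the maps $h_k$ fix the origin and preserve the spheres around it. Two points with the same $g$ and $t$ lie on the same sphere.

Let $p_j$ be homogeneous generators of $\mathbb R[V]^K$, of degrees $d_j\le n_0$. We first find smooth functions $\tilde g_j$ of $g$ and $t$ such that
$$\tilde g_j|_{t=0}=p_j,\qquad\tilde g_j=O(|x|^{d_j})\ \text{ for all small }t.\tag{8.1}$$

Let $\mathcal A_t$ be the space of $n_0$–jets at $0$ of smooth functions of $g_t$. It is spanned by the jets of the monomials of degree at most $n_0$ in $g_t-g_t(0)$. By semicontinuity of rank,
$$\dim\mathcal A_t\ge\dim\mathcal A_0=\sum_{e\le n_0}\dim\mathbb R[V]_e^K .$$

Choose finitely many $k\in K$ whose common invariants in degrees at most $n_0$ are those of $K$. The lowest order term of an element of $\mathcal A_t$ is invariant under the derivatives at $0$ of the corresponding $h_k$. So, for small $t$, the lowest order terms of degree $e$ form a space of dimension at most $\dim\mathbb R[V]_e^K$.

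All these inequalities must therefore be equalities. Hence $\mathcal A_t$, and its subspaces of jets vanishing to any given order, form smooth vector bundles over the parameter space.

Write $p_j=F_j\circ g_0$. The jet of $F_j\circ g_t$ is a section of $\mathcal A_t$ that vanishes to order $d_j$ when $t=0$. We can correct it by a polynomial in $g_t-g_t(0)$, with coefficients that are smooth in $t$ and zero at $t=0$, so that it vanishes to order $d_j$ for all small $t$. This gives (8.1).

Let $S$ be the unit sphere of $V$. The functions $r^{-d_j}\tilde g_j(r\sigma,t)$ form a smooth family on $S$, with parameters $(r,t)$. At $(r,t)=(0,0)$ they are the Hilbert map $p|_S$. They are preserved by the maps $\sigma\mapsto r^{-1}h_k(r\sigma,t)$, which are smooth at $r=0$ and equal to $k$ at $(r,t)=(0,0)$.

Apply the induction hypothesis to $S$. By the compactness of $S\times S$, there is a single bound on the number of maps needed to relate two points with the same values of these functions, for all small $(r,t)$. For $r>0$, this is the required statement for the sphere of radius $r$. For $r=0$, the two points coincide. ∎
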